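\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}\newcommand{\E}{\mathbb E}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}\newcommand{\T}{\mathbb T}
\newcommand{\Var}{\operatorname{Var}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}\newcommand{\Conf}{\operatorname{Conf}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Determinantal measures with interaction:\\ analyticity, tail triviality and completeness}
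\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Theorem \ref{main} shows that a weak interaction cannot cause a phase transition in a
determinantal measure on a countable set. The thermodynamic limit exists, is analytic in
the coupling and has trivial tail, with a threshold that does not depend on the kernel. No
decay of the kernel is assumed. For Gutzwiller states the conclusion holds at every
coupling. Real non-symmetric kernels with $\|2K-1\|\le1$ are also covered, and this bound
is sharp for tail triviality. Theorem \ref{complete} shows that on a general phase space
the Lyons--Peres completeness property survives interactions of any strength. The key
steps are Lemma \ref{key1}, which carries zero-freeness from diagonal matrices to a ball
of operators, and Lemma \ref{key2}, which controls conditional kernels under the
interacting measure.
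\end{abstract}

\section{Introduction}

\subsection{A lattice Fermi sea with a nearest-neighbour interaction}

Fix a measurable set $S\subset\T^d$ of positive, but not full, measure. Let $\PP_S$ be the
determinantal measure on subsets $X\subset\Z^d$ given by the projection of $\ell^2(\Z^d)$
onto the functions with spectrum in $S$. Put $\sigma_x=1$ if $x\in X$ and $\sigma_x=-1$
otherwise. For $\beta\in\R$ and finite $\Lambda\subset\Z^d$, consider the probability
measure
\begin{equation}\label{example}
 \frac1{Z}\exp\Big(\beta\sum_{\{x,y\}\subset\Lambda,\ |x-y|=1}\sigma_x\sigma_y\Big)\,\PP_S .
\end{equation}
In general it is not determinantal. For this example our results read as follows.

\begin{theorem}\label{fermi}
\begin{enumerate}
\item[(a)] For every $\beta\in\R$ and every weak limit point of \eqref{example} as
$\Lambda\uparrow\Z^d$, the system $\{e^{i\langle x,\cdot\rangle}:x\in X\}$ is almost
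surely complete in $L^2(S)$.
\item[(b)] For $|\beta|<1/(24d)$ the measures \eqref{example} converge. The limit is
translation invariant, is real analytic in $\beta$ on local functions, and has trivial
tail. If $d=1$ and $S$ is an arc, it is number rigid.
\end{enumerate}
\end{theorem}

For $\beta=0$, completeness and tail triviality are due to Lyons \cite{L03}, and rigidity
to Ghosh \cite{Gh}. The standard ways of passing to $\beta\ne0$ do not apply. A number
rigid measure has degenerate conditional probabilities, which rules out Dobrushin's
criterion; see \cite{LS} for the Gibbs properties of $\PP_S$. Single-scale fermionic
expansions need an absolutely summable kernel \cite{Sal}, and the kernel of $\PP_S$ is
never summable, since $\chi_S$ is discontinuous.

\subsection{An outline of the main results}

\subsubsection{Stability under interaction}

Bufetov, Qiu and Shamov \cite{BQS} proved two theorems for determinantal processes with
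self-adjoint kernels on general phase spaces: the Lyons--Peres completeness conjecture, and
triviality of the tail (for the latter see also \cite{OO}). We ask whether these properties
come from the exact determinantal formulas or belong to an open family of measures. The
first difficulty is that the neighbouring measures have to be constructed.

Certain critical free-fermion models have been perturbed by multiscale analysis, for
instance dimers in \cite{GMT}. That method uses the precise asymptotics of the kernel and
gives much finer information than ours. For Fermi seas in the continuum, the convergence
condition of Lauritsen and Seiringer \cite{LaS} involves an $L^1$-norm of the kernel, which
grows with the volume. In Theorem \ref{main} the operator norm takes the place of the
$\ell^1$-norm. One condition on the interaction then serves for all kernels, including
arbitrary Fermi seas and the free and wired spanning forests of every network.

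The proof treats the kernel as a complex variable. An interaction that is zero-free for
diagonal kernels is zero-free on a whole ball of operators, by Asano contraction
\cite{As,Ru,Hi}. Interacting expectations are therefore bounded holomorphic functions of
the kernel. A classical property of polynomials on $c_0$ \cite{Bo,Pe} makes them continuous
in the strong operator topology. Conditioning on distant spins moves the kernel only
slightly in that topology, and tail triviality follows.

The last step follows the plan of \cite{BLPS,L03,BQS}. There the conditional kernels form a
martingale, which is no longer true under the interacting measure; Lemma \ref{key2}
replaces that property. Zero-free regions of determinantal generating functions have been
used in \cite{BBL,AASV}, and the link between analyticity and mixing goes back to
\cite{DS}.

\subsubsection{Completeness}

As Bufetov observes in \cite{Bu}, the proof of completeness in \cite{BQS} depends on the
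determinantal structure. The non-determinantal results known to us concern special models:
zeros of Gaussian analytic functions \cite{LZ}, and one-dimensional processes treated by
Euler products \cite{Bu,Go}. Likewise, tail triviality is known for the Sine$_\beta$
processes \cite{AS} and for strongly Rayleigh measures \cite{ABZ}. Theorem \ref{complete}
applies to an arbitrary reproducing kernel and to any interaction whose energy per particle
is bounded, with no restriction on strength or range.

\subsubsection{Kernels that are not self-adjoint}

It is asked in \cite{BQS} what remains true without self-adjointness. A real matrix $K$
with $\|2K-1\|\le1$ defines a determinantal measure (cf.\ \cite{Po,AASV}), and Theorem
\ref{main} covers this class. Without interaction, its tail triviality could also be
approached through factoriality of quasi-free states \cite{Ar}. Proposition \ref{sharp}
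shows that the constant $1$ cannot be increased. Its construction recalls the loop-free
Markov chains of Borodin \cite{Bor}.

\subsection{Formulation of the main results}

Let $E$ be a countable set. We identify $X\subset E$ with $\sigma\in\{\pm1\}^E$ as above
and write $\sigma_S=\prod_{x\in S}\sigma_x$. A function is \emph{local} if it depends on
finitely many spins. A local function $w=\sum_S\widehat w(S)\sigma_S$ has the multi-affine
extension
\[
 \widetilde w(t)=\sum_S\widehat w(S)\prod_{x\in S}t_x,\qquad t\in\C^E .
\]

\begin{definition}
An operator $K$ on $\ell^2(E)$ is \emph{admissible} if $M=2K-1$ is a contraction that is
self-adjoint or has a real matrix. We then also call $M$ admissible, and write $\PP_K$ for
the determinantal measure with kernel $K$.
\end{definition}

The self-adjoint admissible kernels are exactly the positive contractions. An
\emph{interaction} is a countable family $\Phi=(\Phi_i)_{i\in I}$ of real local functions.
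For finite $J\subset I$, let $\PP_K^J$ be the probability measure proportional to
$w_J\PP_K$, where $w_J=\exp\sum_{i\in J}\Phi_i$. We write $J_n\to I$ if each $i\in I$ lies
in all but finitely many $J_n$.

\begin{definition}\label{LY}
An interaction has the \emph{Lee--Yang property} if there are $R>1$ and a bounded simply
connected domain $G\subset\C$ containing $[0,1]$ with the following property. For every
finitely supported $s\in G^I$, the multi-affine extension of $w^s=\exp\sum_is_i\Phi_i$ has
no zero in the polydisc $\{t:\sup_x|t_x|\le R\}$.
\end{definition}

No kernel appears in this definition.

\begin{theorem}\label{main}
Let $K$ be admissible and let $\Phi$ have the Lee--Yang property.
\begin{enumerate}
\item[(i)] There is a probability measure $\PP_K^\Phi$ such that
$\PP_{K_n}^{J_n}\to\PP_K^\Phi$ weakly whenever $J_n\to I$, the $K_n$ are admissible, and
$K_n\to K$ and $K_n^*\to K^*$ strongly.
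\item[(ii)] For every real $s\in G$ the limit $\PP_K^{s\Phi}$ exists. For local $f$, the
function $s\mapsto\E_K^{s\Phi}f$ extends to a bounded holomorphic function on $G$.
\item[(iii)] The tail $\sigma$-algebra of $\PP_K^\Phi$ is trivial.
\item[(iv)] If $K$ is self-adjoint, then for every finitely supported $g:E\to\R$,
\[
 \Var_{\PP_K^\Phi}\sum_{x\in X}g(x)\le C\,\Var_{\PP_K}\sum_{x\in X}g(x),
\]
where $C$ depends only on $R$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{criteria}
Let $\Phi_i$ depend only on the spins in the finite set $A_i$. Each of the following
conditions implies the Lee--Yang property.
\begin{enumerate}
\item[(a)] $\displaystyle\rho:=\sup_{x\in E}\sum_{i:\,x\in A_i}3^{|A_i|-1}\|\Phi_i\|_\infty<\frac14$.
Here $G$ may be any disc $\{|s|<r\}$ with $1<r$ and $4r\rho\le1$.
\item[(b)] The sets $A_i$ are pairwise disjoint, $|A_i|\le2$, and
$\sup_i\|\Phi_i\|_\infty<\infty$.
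\end{enumerate}
\end{proposition}

Some restriction on $\Phi$ is needed, since $K=1/2$ gives the Ising model. Case (b),
however, involves no smallness. Take $E=V\times\{\uparrow,\downarrow\}$ and weight each
doubly occupied $v\in V$ by $\gamma^2$. For a projection $K$ this is the position law of
Gutzwiller's wave function \cite{Gu}, which was solved in dimension one in \cite{MV}.

\begin{corollary}
For every countable $V$, every positive contraction $K$ and every $\gamma\in(0,\infty)$,
the Gutzwiller measure has a thermodynamic limit. The limit has trivial tail and is real
analytic in $\gamma$ on local functions.
\end{corollary}

\begin{proposition}\label{sharp}
For every $r>1$ there is a real kernel $K$ with $\|2K-1\|=r$ that defines a determinantal
measure with non-trivial tail.
\end{proposition}

For completeness we use the general setting of \cite{BQS}. Now $E$ is a locally compact
$\sigma$-compact Polish space with a Radon measure $m$, and bounded sets are relatively
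compact. The operator $K$ is a locally trace class orthogonal projection onto
$H\subset L^2(E,m)$. Versions are fixed so that $h(x)=\langle h,K(\cdot,x)\rangle$ for all
$h\in H$ and all $x$ in a set of full measure. We write $\mathcal F(D)$ for the
$\sigma$-algebra generated by $X\cap D$.

An \emph{$L$-weight} is a Borel function $w:\Conf(E)\to(0,\infty)$ that is
$\mathcal F(\Lambda)$-measurable for some bounded $\Lambda$ and satisfies
\[
 e^{-L}\le w(X\cup\{x\})/w(X)\le e^{L}\qquad\text{for all $X$ and all $x\notin X$}.
\]
Let $\PP_K^w$ be the probability measure proportional to $w\PP_K$. Measures \emph{converge
locally} if they converge on every event of $\mathcal F(D)$, for every bounded $D$.

\begin{theorem}\label{complete}
Let $L<\infty$ and let $w_n$ be any sequence of $L$-weights. Then $\PP_K^{w_n}$ has a
locally convergent subsequence. If $\Q$ is the limit of any such subsequence, then for
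$\Q$-almost every $X$ the only $h\in H$ vanishing on $X$ is $h=0$.
\end{theorem}

The case $L=0$ is the main theorem of \cite{BQS}. For a continuous example, take the zeros
of the hyperbolic Gaussian analytic function, which are determinantal with the Bergman
kernel \cite{PV}. For bounded $\Lambda_n\uparrow\D$ and any $\beta\in\R$, put
\begin{equation}\label{area}
 w_n(X)=\exp\Big(\beta\operatorname{area}\bigcup_{x\in X\cap\Lambda_n}D(x,1)\Big),
\end{equation}
with hyperbolic discs and hyperbolic area. Every limit point is then carried by uniqueness
sets for the Bergman space.

Theorem \ref{fermi}(a) is Theorem \ref{complete} with $L=4d|\beta|$. Part (b) follows from
Theorem \ref{main} and Proposition \ref{criteria}(a), since $\rho=6d|\beta|$. Translation
invariance holds because the limit does not depend on the exhaustion. Rigidity follows from
(iv) and the variance criterion of Ghosh and Peres \cite{GP}, which the discrete sine
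process satisfies \cite{Gh}.

\begin{remark}
Theorem \ref{main} is proved here only for countable phase spaces. On continuous spaces we
obtain completeness, but neither uniqueness of the limit nor tail triviality.
\end{remark}

\subsubsection{The key lemmata}

Until Section \ref{sec-complete}, $E$ is countable. For a bounded operator $M$ on
$\ell^2(E)$ and a local function $w$, put
\[
 \langle w\rangle_M=\sum_S\widehat w(S)\det M_S ,
\]
where $M_S$ is the compression of $M$ to $S$. If $K$ is admissible and $M=2K-1$, this is
the expectation of $w$ under $\PP_K$. If $M$ is diagonal with entries $t_x$, it is
$\widetilde w(t)$.

\begin{lemma}\label{key1}
If $\widetilde w$ has no zero in $\{\sup_x|t_x|\le R\}$, then $\langle w\rangle_M\ne0$ for
every operator $M$ with $\|M\|<R$.
\end{lemma}

For finite $B\subset E$, let $M^{\sigma_B}$ be the conditional kernel given the spins in
$B$, defined in \eqref{schur} below.

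\begin{lemma}\label{key2}
Let $M=2K-1$ be admissible and let $\Phi$ have the Lee--Yang property. For all finite
$J\subset I$ and $B\subset E$, and all $x\notin B$,
\[
 \E_K^J\,\big\|(M^{\sigma_B}-M)\delta_x\big\|^2\le
 2\Big(\frac{R+1}{R-1}\Big)^2\|\chi_BM\delta_x\|^2 .
\]
\end{lemma}

\section{Tilts and conditional kernels}

We identify functions on $E$ with diagonal operators. Expansion into principal minors gives
\begin{equation}\label{gen}
 \Big\langle\prod_{x\in V}(a_x+b_x\sigma_x)\Big\rangle_M=\det(a+bM_V)
 \qquad\text{for finite $V$}.
\end{equation}
In particular, the cylinder $\{\sigma_B=\xi\}$ has weight
\[
 p_M(\xi)=2^{-|B|}\det(1+M_B\xi).
\]
For a real contraction this is non-negative, because the real eigenvalues of $1+M_B\xi$ are
non-negative and the others occur in conjugate pairs. Thus $\PP_K$ exists for every
admissible $K$.

We use three elementary facts. First, $\langle w\rangle_M$ is unchanged when $M$ is
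conjugated by an invertible diagonal operator. Second, it is affine in $M$ along every
rank-one direction, as each minor is. Third, if $\zeta$ is finitely supported and
$1+\zeta M$ is invertible, then
\begin{equation}\label{tilt}
 \Big\langle w\prod_x(1+\zeta_x\sigma_x)\Big\rangle_M
 =\det(1+\zeta M)\,\langle w\rangle_{M[\zeta]},\qquad
 M[\zeta]=(\zeta+M)(1+\zeta M)^{-1}.
\end{equation}
It suffices to check \eqref{tilt} for $w=\prod_x(1+t_x\sigma_x)$. In that case it follows
from \eqref{gen} and the identity $1+t\zeta+(t+\zeta)M=(1+tM[\zeta])(1+\zeta M)$.

Let $M$ be admissible, let $B$ be finite, put $N=E\setminus B$, and suppose $p_M(\xi)>0$.
Define the block diagonal operator
\begin{equation}\label{schur}
 M^\xi=\xi\oplus\big(M_{NN}-M_{NB}(\xi+M_{BB})^{-1}M_{BN}\big).
\end{equation}
By \eqref{gen} and Schur's determinant formula, $\langle w\rangle_{M^\xi}$ is the
conditional expectation of $w$ given $\sigma_B=\xi$. For $u\in\ell^2(N)$, the vector
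$y=-(\xi+M_{BB})^{-1}M_{BN}u\in\ell^2(B)$ satisfies
\begin{equation}\label{graph}
 M(u+y)=M^\xi u-\xi y ,
\end{equation}
and it is the only $y\in\ell^2(B)$ with $\chi_BM(u+y)=-\xi y$.

Taking norms in \eqref{graph} shows that $M^\xi$ is a contraction, hence admissible. It is
an isometry if $M$ is. Moreover,
\begin{equation}\label{rank}
 \operatorname{rank}(M_1-M)\le1\ \Longrightarrow\ \operatorname{rank}(M_1^\xi-M^\xi)\le1
\end{equation}
whenever both conditional kernels are defined. Indeed, the vectors $u$ with
$(M_1-M)(u+y)=0$ form a subspace of codimension at most one. On that subspace the same $y$
serves for $M_1$, so $M_1^\xi u=M^\xi u$.

Finally, an admissible $M$ is the compression to $E$ of the admissible unitary
\begin{equation}\label{dil}
 \begin{pmatrix}M&(1-MM^*)^{1/2}\\(1-M^*M)^{1/2}&-M^*\end{pmatrix}
\end{equation}
on two copies of $E$. This dilation is self-adjoint if $M$ is, and it leaves the law of the
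spins in $E$ unchanged. For $B\subset E$, its conditional kernels compress to those of $M$.

\section{Zero-freeness: proof of Lemma \ref{key1} and Proposition \ref{criteria}}

\begin{proof}[Proof of Lemma \ref{key1}]
We may assume that $E$ is finite. The polynomial
\[
 \widetilde w(t)\det(1+t'M)=\sum_{S,S'}\widehat w(S)\det M_{S'}
 \prod_{x\in S}t_x\prod_{x\in S'}t'_x
\]
is multi-affine and has no zero when all $|t_x|\le R$ and all $|t'_x|\le1/R$.

Fix $x$ and write this polynomial as $a+bt_x+ct_x'+dt_xt_x'$, with the other variables in
their discs. Substituting $t_x=Rz$ and $t'_x=z/R$ gives a polynomial in $z$ with constant
term $a$, coefficient $d$ at $z^2$, and no root in $|z|\le1$. Hence $|d|<|a|$, and
$a+d\ne0$.

So $a+d$ is a multi-affine polynomial in the remaining variables with no zero on their
discs. Repeating the operation for every $x$ leaves exactly the terms with $S=S'$. Their
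sum is $\langle w\rangle_M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criteria}]
(a) The argument is an induction of Dobrushin's type; compare \cite{Ba}. Fix $t$ with all
$|t_x|\le4/3$. Let $(\phi_i)$ be a finite family of complex functions on $\{\pm1\}^V$, with
$V$ finite and $\phi_i$ depending on the spins in $A_i$. Assume
\begin{equation}\label{small}
 \sum_{i:\,x\in A_i}3^{|A_i|-1}\|\phi_i\|_\infty\le\tfrac14\qquad\text{for all }x\in V.
\end{equation}
Put
\[
 Z[f]=\sum_\sigma f(\sigma)\,e^{\sum_i\phi_i(\sigma)}\prod_{x\in V}\frac{1+t_x\sigma_x}2,
 \qquad Z=Z[1].
\]
Thus $Z$ is the multi-affine extension of $e^{\sum\phi_i}$ at $t$. We prove by induction on
$|V|$ that $Z\ne0$, and that $|Z[f]|\le3^k\|f\|_\infty|Z|$ whenever $f$ depends on $k$
spins. The case $V=\emptyset$ is clear.

Take any $x\in V$, and let $\phi_i^\pm$ be obtained from $\phi_i$ by fixing
$\sigma_x=\pm1$. For $u\in[-1,1]$ the functions $\frac{1+u}2\phi_i^++\frac{1-u}2\phi_i^-$
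satisfy \eqref{small} on $V\setminus\{x\}$. Let $Z^u$ be the corresponding sum. By
induction $Z^u\ne0$, and
\[
 \Big|\frac{d}{du}\log Z^u\Big|
 =\Big|\sum_{i:\,x\in A_i}\frac{Z^u[\phi_i^+-\phi_i^-]}{2Z^u}\Big|\le\frac14 .
\]
Hence $Z^{1}/Z^{-1}=e^{2\eta}$ with $|\eta|\le1/4$. The number $\theta=\tanh\eta$ satisfies
$|\theta|\le\tan\frac14<0.26$. Therefore
\[
 Z=\tfrac12(Z^1+Z^{-1})(1+t_x\theta)\ne0 .
\]
Next,
\[
 \frac{Z[f]}{Z}=\sum_\pm q_\pm\frac{Z^{\pm1}[f^\pm]}{Z^{\pm1}},\qquad
 q_\pm=\frac{(1\pm t_x)(1\pm\theta)}{2(1+t_x\theta)} .
\]
By the Cauchy--Schwarz inequality,
\[
 |q_+|+|q_-|\le\frac{\sqrt{1+|t_x|^2}\sqrt{1+|\theta|^2}}{1-|t_x\theta|}<3 .
\]
Choosing $x$ among the spins on which $f$ depends completes the induction. Taking
$\phi_i=s_i\Phi_i$ proves (a) with $R=4/3$.

(b) The multi-affine extension factors over $i$, so it suffices to treat a function of two
spins. Let $w>0$ on $\{\pm1\}^2$, and let $|t|,|t'|\le1$. The numbers $1+t'$ and $1-t'$ are
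not both zero and span a cone of opening at most $\pi/2$. Both $\widetilde w(1,t')$ and
$\widetilde w(-1,t')$ are combinations of them with strictly positive coefficients. Hence
these two numbers are non-zero, and the angle between them is less than $\pi/2$. Since
$1+t$ and $1-t$ also span a cone of opening at most $\pi/2$,
\[
 2\widetilde w(t,t')=(1+t)\widetilde w(1,t')+(1-t)\widetilde w(-1,t')\ne0 .
\]
The functions $e^{s\phi}$, with $s\in[0,1]$ and $\phi$ real and bounded by a fixed
constant, form a compact family. So the conclusion persists for $|t|,|t'|\le R$ with some
$R>1$, and for $s$ in a convex neighbourhood of $[0,1]$.
\end{proof}

From now on $\Phi$ has the Lee--Yang property. We record two consequences of Lemma
\ref{key1}.

\begin{lemma}\label{bounds}
Let $w=w^s$ be as in Definition \ref{LY}, and put $R'=(1+R)/2$.
\begin{enumerate}
\item[(a)] For local $f$ and $\|M\|\le R'$, we have
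$|\langle fw\rangle_M|\le C_f|\langle w\rangle_M|$. The constant $C_f$ does not depend on
$s$ or $M$.
\item[(b)] If $\|M\|<R$ and $Y$ has rank one, then
\[
 \big|\langle w\rangle_{M+Y}-\langle w\rangle_M\big|\le
 \frac{\|Y\|}{R-\|M\|}\,|\langle w\rangle_M| .
\]
In particular, $|\langle w\rangle_{M_1}|\le\frac{R+1}{R-1}|\langle w\rangle_{M}|$ for
contractions $M,M_1$ whose difference has rank at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $0<\epsilon<1/R'$ with $(R'+\epsilon)/(1-\epsilon R')<R$. Apply \eqref{tilt}
with $\zeta=z\chi_S$ and $|z|\le\epsilon$. Then $\|M[\zeta]\|<R$, so by Lemma \ref{key1}
the polynomial $z\mapsto\langle w\prod_{x\in S}(1+z\sigma_x)\rangle_M$ has no root in
$|z|\le\epsilon$. Its constant term is $\langle w\rangle_M$, and its coefficient at
$z^{|S|}$ is $\langle\sigma_Sw\rangle_M$. Thus
$|\langle\sigma_Sw\rangle_M|\le\epsilon^{-|S|}|\langle w\rangle_M|$. Now expand $f$ in the
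functions $\sigma_S$.

(b) The function $z\mapsto\langle w\rangle_{M+zY}$ is affine and has no zero for
$|z|\,\|Y\|<R-\|M\|$.
\end{proof}

\section{The thermodynamic limit: proof of Theorem \ref{main}(i),(ii)}

The next lemma is a form of the theorem of Bogdanowicz \cite{Bo} and Pe{\l}czy\'nski
\cite{Pe}. We include a proof.

\begin{lemma}\label{c0}
Let $I$ be countable. Let $\Psi$ be a bounded function on the finitely supported points of
$\D^I$, holomorphic in every finite set of variables. Given $r<1$ and $\epsilon>0$, there
is a finite $I_0\subset I$ such that $|\Psi(u)-\Psi(u')|<\epsilon$ whenever
$\|u\|_\infty,\|u'\|_\infty\le r$ and $u=u'$ on $I_0$.
\end{lemma}

\begin{proof}
The homogeneous Taylor components of $\Psi$ are bounded by $\sup|\Psi|$ on the unit ball.
So only finitely many of them matter on the ball of radius $r$. Fix finite sets
$I_n\uparrow I$. By polarization it is enough to prove the following statement for every
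$k$-linear form $T$ on finitely supported vectors that is bounded for the supremum norm:
\[
 \sup\big\{|T(v_1,\dots,v_k)|:\ \|v_j\|_\infty\le1,\ v_1=0\text{ on }I_n\big\}
 \longrightarrow0 .
\]
For $k=1$ this holds because $T\in\ell^1$.

Suppose it holds for $k-1$ and fails for $T$. Then there are $\delta>0$ and tuples $v^n$
in the unit ball with $v_1^n=0$ on $I_n$ and $|T(v^n)|\ge\delta$. Deleting a fixed finite
set of coordinates from $v_2^n,\dots,v_k^n$ changes $T(v^n)$ by $o(1)$. Indeed, the change
is a finite combination of values of $(k-1)$-linear forms with first argument $v_1^n$. We
may therefore pass to tuples whose supports are disjoint for different $n$ and which
satisfy $|T(v^n)|\ge\delta/2$.

Independently for each $n$, choose phases $\theta_{1,n},\dots,\theta_{k,n}$ uniformly at
random subject to $\theta_{1,n}\cdots\theta_{k,n}T(v^n)>0$. Any $k-1$ of them are
independent and uniform. Hence, for every $q$,
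\[
 \|T\|\ge\Big|\E\,T\Big(\sum_{n\le q}\theta_{1,n}v_1^n,\dots,
 \sum_{n\le q}\theta_{k,n}v_k^n\Big)\Big|
 =\sum_{n\le q}|T(v^n)|\ge q\delta/2 ,
\]
which is impossible.
\end{proof}

Fix a local function $f$ and a conformal map $\varphi$ of $\D$ onto $G$ with
$\varphi(0)=0$. For finitely supported $u\in\D^I$, put $s_i=\varphi(u_i)$ and
\[
 F(u,M)=\frac{\langle fw^s\rangle_M}{\langle w^s\rangle_M}.
\]
By Lemma \ref{bounds}(a), $F$ is holomorphic and bounded by $C_f$ for $\|M\|<R'$.

By Lemma \ref{c0}, for each $z\in\D$ and each such $M$, the numbers $F(z\chi_J,M)$ converge
as $J\to I$. By Montel's theorem the limit is holomorphic in $z$. For admissible $M$ and
real $s=\varphi(z)$, these numbers are expectations of $f$ under the finite-volume measures
for $s\Phi$. Since $f$ is arbitrary and $\{\pm1\}^E$ is compact, those measures converge
weakly. This proves (ii).

Now let $z=\varphi^{-1}(1)$. Write $F_J(M)=F(z\chi_J,M)$ and $F(M)=\lim_JF_J(M)$. Part (i)
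is contained in the following proposition.

\begin{proposition}\label{cont}
Let $M_n$ and $M$ be contractions with $M_n\to M$ and $M_n^*\to M^*$ strongly. If
$J_n\to I$, then $F_{J_n}(M_n)\to F(M)$. Consequently $F(M_n)\to F(M)$.
\end{proposition}

\begin{proof}
It suffices to show that every subsequence has a further subsequence along which
$F_{J_n}(M_n)-F_{J_n}(M)\to0$. Choose such a subsequence inductively, together with finite
sets $\Lambda_n\uparrow E$, so that $f$ and $w_{J_n}$ depend only on the spins in
$\Lambda_n$ and
\[
 \|\chi_{\Lambda_{n-1}}(M_n-M)\|+\|(M_n-M)\chi_{\Lambda_{n-1}}\|\le1/n .
\]
Put $A_n=\Lambda_n\setminus\Lambda_{n-1}$ and $D_n=\chi_{A_n}(M_n-M)\chi_{A_n}$. The
operators $D_n$ act on orthogonal subspaces and have norm at most $2$.

Let $|\lambda|\le1/5$. The compressions of $M_n$ and $M+D_n$ to $\Lambda_n$ differ by at
most $1/n$ in norm. By Cauchy's estimate the functions $F_J$ are uniformly Lipschitz on the
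unit ball. Therefore
\begin{equation}\label{step1}
 F_{J_n}(\lambda M_n)-F_{J_n}(\lambda(M+D_n))\longrightarrow0 .
\end{equation}
For finitely supported $t\in\D^{\mathbb N}$, the operator $\lambda(M+2\sum_kt_kD_k)$ is a
contraction. So Lemma \ref{c0} applies to
\[
 (u,t)\longmapsto F\Big(u,\lambda\big(M+2\textstyle\sum_kt_kD_k\big)\Big).
\]
Comparing the points $(z\chi_{J_n},\frac12\delta_n)$ and $(z\chi_{J_n},0)$ gives
\begin{equation}\label{step2}
 F_{J_n}(\lambda(M+D_n))-F_{J_n}(\lambda M)\longrightarrow0 .
\end{equation}
The functions $\lambda\mapsto F_{J_n}(\lambda M_n)-F_{J_n}(\lambda M)$ are holomorphic and
uniformly bounded for $|\lambda|<R'$. By \eqref{step1} and \eqref{step2} they tend to zero
for $|\lambda|\le1/5$. By Vitali's theorem they tend to zero at $\lambda=1$.

For the last assertion, choose $J_n\to I$ with $|F_{J_n}(M_n)-F(M_n)|\le1/n$.
\end{proof}

\section{Triviality of the tail: proof of Lemma \ref{key2} and Theorem \ref{main}(iii)}

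\begin{proof}[Proof of Lemma \ref{key2}]
By \eqref{dil} we may assume that $M$ is unitary. Put $u=\delta_x$ and $\alpha=\chi_BMu$.
If $\alpha=0$, then $M^\xi u=Mu$ and there is nothing to prove. Otherwise let
$a=\alpha/\|\alpha\|$.

Take $\xi$ with $p_M(\xi)>0$, and let $y$ be as in \eqref{graph}. Then
$\xi y=-(1+M_B\xi)^{-1}\alpha$. Since $y\perp u$ and $M$ is unitary, \eqref{graph} gives
$\langle M^\xi u,Mu\rangle=1+\langle\xi y,\alpha\rangle$. Both $M^\xi u$ and $Mu$ are unit
vectors, so
\[
 \|M^\xi u-Mu\|^2=2\|\alpha\|^2\,\Re\big\langle(1+M_B\xi)^{-1}a,a\big\rangle .
\]
Put $M'=(1-aa^*)M$. The formula for the determinant of a rank-one perturbation gives
\[
 \det(1+M'_B\xi)=\det(1+M_B\xi)\big\langle(1+M_B\xi)^{-1}a,a\big\rangle .
\]
We arrive at the identity
\begin{equation}\label{identity}
 p_M(\xi)\,\|M^\xi u-Mu\|^2=2\|\alpha\|^2\,\Re p_{M'}(\xi).
\end{equation}

We claim that $\Re p_{M'}$ is a convex combination of laws $p_{M_1}$, where each $M_1$ is
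admissible and $M_1-M$ has rank at most one. If $M$ is real, take $M_1=M'$.

If $M$ is self-adjoint, write $a=a_++a_-$ with $Ma_\pm=\pm a_\pm$. Let $\partial$ be the
differential of $N\mapsto p_N(\xi)$ at $M$. For rank-one $Y$ we have
$p_{M+Y}=p_M+\partial(Y)$, and $\partial(Y^*)=\overline{\partial(Y)}$. The self-adjoint
part of $M-M'=a(Ma)^*$ is $a_+a_+^*-a_-a_-^*$. Hence
\[
 \Re p_{M'}=p_M-\partial(a_+a_+^*)+\partial(a_-a_-^*)
 =\|a_+\|^2p_{M-\Pi_+}+\|a_-\|^2p_{M+\Pi_-},
\]
where $\Pi_\pm$ is the orthogonal projection onto $\C a_\pm$. The operators
$M\mp\Pi_\pm$ are self-adjoint contractions, and the claim follows.

Write $w=w_J$ and $c=(R+1)/(R-1)$. Under $\PP_K^J$ the event $\{\sigma_B=\xi\}$ has
probability $p_M(\xi)\langle w\rangle_{M^\xi}/\langle w\rangle_M$. By \eqref{identity} and
the claim, it remains to show that each $M_1$ as above satisfies
\[
 \sum_\xi p_{M_1}(\xi)\langle w\rangle_{M^\xi}\le c^2\langle w\rangle_M ,
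\]
where the sum runs over the $\xi$ for which $p_M(\xi)$ and $p_{M_1}(\xi)$ are both
positive. By \eqref{rank} and Lemma \ref{bounds}(b), we have
$\langle w\rangle_{M^\xi}\le c\langle w\rangle_{M_1^\xi}$. So the sum is at most
$c\langle w\rangle_{M_1}$. By Lemma \ref{bounds}(b) again, this is at most
$c^2\langle w\rangle_M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $f$ be local, and let $F_J$ and $F$ be as in the previous section. For finite $B$ we
have $\E_K^J[f\mid\sigma_B]=F_J(M^{\sigma_B})$. There are only finitely many values of
$\sigma_B$, so we may let $J\to I$ and obtain
\[
 \E_K^\Phi[f\mid\sigma_B]=F(M^{\sigma_B})\qquad\PP_K^\Phi\text{-almost surely}.
\]
For the same reason, the bound of Lemma \ref{key2} holds under $\PP_K^\Phi$. It also holds
for $M^*$, which is admissible, defines the same measure, and satisfies
$(M^*)^\xi=(M^\xi)^*$.

Let $\Lambda_n\uparrow E$ be finite, and take any finite sets
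$B_n\subset E\setminus\Lambda_n$. For every $x$, both $\|\chi_{B_n}M\delta_x\|$ and
$\|\chi_{B_n}M^*\delta_x\|$ tend to zero. Hence
\[
 M^{\sigma_{B_n}}\delta_x\to M\delta_x,\qquad
 (M^{\sigma_{B_n}})^*\delta_x\to M^*\delta_x\qquad\text{in probability}.
\]
Along a subsequence of any given subsequence, these limits hold almost surely for all $x$.
Proposition \ref{cont} and bounded convergence now give $F(M^{\sigma_{B_n}})\to F(M)$ in
$L^1$.

The sets $B_n$ were arbitrary. By martingale convergence it follows that
\[
 \E_K^\Phi[f\mid\sigma_{E\setminus\Lambda_n}]\longrightarrow\E_K^\Phi f\qquad\text{in }L^1 .
\]
So every local function is uncorrelated with every tail event. Thus a tail event is
independent of itself.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Choose integers $\ell_n\ge2$ such that the numbers $a_n=r^{-(\ell_n-1)/2}$ satisfy
$\sum_na_n^2\le1$. Let $E$ be the union of the blocks $E_n=\{(n,j):1\le j\le\ell_n\}$,
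$n\ge1$. Define $M$ by
\[
 M\big((n,j),(n,j+1)\big)=-r\quad(j<\ell_n),\qquad
 M\big((k,\ell_k),(n,1)\big)=a_ka_n\sgn(n-k),
\]
with all other entries zero. The two kinds of entries occupy disjoint rows and disjoint
columns. The second kind has Hilbert--Schmidt norm at most $1$. Hence $\|M\|=r$.

A permutation contributing to $\det M_S$ must run through whole blocks. So $\det M_S=0$
unless $S=\bigcup_{n\in T}E_n$ for a finite set $T$. In that case, contracting the block
$E_n$ to a point contributes the factor $(-1)^{\ell_n-1}(-r)^{\ell_n-1}a_n^2=1$. Therefore
\[
 \det M_S=\det\big(\sgn(n-k)\big)_{k,n\in T}=
 \begin{cases}1,&|T|\text{ even},\\0,&|T|\text{ odd}.\end{cases}
\]
Now choose a fair sign $\varepsilon$. Given $\varepsilon$, let the blocks be independent,
with the spins in $E_n$ uniform subject to $\sigma_{E_n}=\varepsilon$. The moments
$\E\sigma_S$ of this measure are the numbers just computed. So the measure is determinantal
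with kernel $K=(1+M)/2$. The sign $\varepsilon$ is a non-constant tail variable.
\end{proof}

\section{Linear statistics: proof of Theorem \ref{main}(iv)}

By \eqref{dil} we may assume that $M=M^*$ and $M^2=1$. It suffices to treat
$\Sigma=\sum_xg(x)\sigma_x$ under $\PP_K^J$, with a constant independent of $J$.

Let $\ell(N)=\log\langle w_J\rangle_N$ for $\|N\|<R$. This function depends on finitely
many entries of $N$. Write $\ell'$ and $\ell''$ for its first two differentials at $M$.
Lemma \ref{bounds}(b) and the singular value decomposition show that the differential of
$\ell$ at $N$ is bounded by $\|Y\|_1/(R-\|N\|)$ in the direction $Y$. By Cauchy's estimate,
\[
 |\ell''(Y,Y')|\le\frac4{(R-1)^2}\|Y\|_1\|Y'\| .
\]
The form $\ell''$ is symmetric, so the same bound holds with the two norms exchanged.
Interpolation between Schatten classes then gives
\begin{equation}\label{HS}
 |\ell'(Y)|\le\frac{\|Y\|_1}{R-1},\qquad
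 |\ell''(Y,Y')|\le\frac4{(R-1)^2}\|Y\|_2\|Y'\|_2 .
\end{equation}

Put $T=g-MgM$ and $A=[g,M]=TM$. Since $\Var_{\PP_K}\Sigma=\tr(g^2-gMgM)$, we have
\[
 \|T\|_2^2=\|A\|_2^2=2\Var_{\PP_K}\Sigma .
\]
Apply \eqref{tilt} with $\zeta=\tanh(sg)$. For small real $s$ this gives
\[
 \log\langle w_Je^{s\Sigma}\rangle_M=\log\langle e^{s\Sigma}\rangle_M+\ell(M[\zeta]),
 \qquad M[\zeta]=M+sT-s^2TgM+O(s^3).
\]
Differentiating twice at $s=0$, we obtain
\begin{equation}\label{var}
 \Var_{\PP_K^J}\Sigma=\Var_{\PP_K}\Sigma+\ell''(T,T)-2\ell'(TgM).
\end{equation}

To bound the last term, write
\[
 TgM=TA+Ag=TA+\tfrac12[A,g]+\tfrac12[g^2,M].
\]
The function $\ell$ is invariant under diagonal conjugation. So its differential at any $N$
vanishes on $[N,g]$ and on $[N,g^2]$. In particular $\ell'([g^2,M])=0$. Differentiating the
relation for $[N,g]$ at $N=M$, in the direction $A$, gives $\ell'([A,g])=\ell''(A,A)$. Thus
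\eqref{var} becomes
\[
 \Var_{\PP_K^J}\Sigma=\Var_{\PP_K}\Sigma+\ell''(T,T)-\ell''(A,A)-2\ell'(TA).
\]
Now \eqref{HS} yields the assertion with $C=1+4(R-1)^{-1}+16(R-1)^{-2}$. \qed

\section{Completeness: proof of Theorem \ref{complete}}\label{sec-complete}

We return to a general phase space and use two known results.

\begin{itemize}
\item \emph{Domination} (\cite[Theorem 3]{Gol}, \cite[Section 3]{L14}). If $K_1\le K_2$ are
locally trace class positive contractions, then $\PP_{K_1}$ and $\PP_{K_2}$ can be coupled
so that $X_1\subset X_2$.
\item \emph{Conditional kernels} (\cite[Section 2.4]{BQS}). Let $C$ be bounded. For
$\PP_K$-almost every $X$, the conditional law of $X\setminus C$ given $X\cap C$ is
determinantal. Its kernel $K^{[X,C]}$ is the orthogonal projection onto the closure of
$\{\chi_{E\setminus C}h:h\in H,\ h|_{X\cap C}=0\}$.
\end{itemize}

\begin{lemma}\label{void}
Let $K$ be a locally trace class orthogonal projection, let $g$ be a unit vector in its
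range, and put $K'=K-gg^*$. For every $L$-weight $w$ and every bounded Borel set $B$,
\begin{equation}\label{two}
 e^{-L}\le\frac{\E_Kw}{\E_{K'}w}\le e^L,\qquad
 \PP_K^w(X\cap B=\emptyset)\le e^{2L}\|\chi_{E\setminus B}\,g\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $K'$ has finite rank $n$. In a monotone coupling the two configurations
have $n$ and $n+1$ points, which gives the first assertion.

Let $\phi_1,\dots,\phi_n$ be an orthonormal basis of the range of $K'$. For
$v\in L^2(E,m)$, let $\Delta_v(x_0,\dots,x_n)$ be the determinant of the values of
$v,\phi_1,\dots,\phi_n$ at $x_0,\dots,x_n$. Put $v'=(1-K')v$. Then $\Delta_v=\Delta_{v'}$.
If $v'\ne0$, then $|\Delta_v|^2/((n+1)!\,\|v'\|^2)$ is the density of the determinantal
process given by the projection onto the span of $v',\phi_1,\dots,\phi_n$. So the first
assertion gives
\[
 \frac1{(n+1)!}\int|\Delta_v|^2\,w\,dm^{\otimes(n+1)}\le e^L\|v\|^2\,\E_{K'}w .
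\]
If no $x_j$ lies in $B$, then $\Delta_g=\Delta_v$ with $v=\chi_{E\setminus B}g$. Therefore
\[
 \E_K[w;\,X\cap B=\emptyset]\le e^L\|v\|^2\E_{K'}w\le e^{2L}\|v\|^2\E_Kw .
\]

In general, take finite rank projections $K_n'\uparrow K'$ and put $K_n=K_n'+gg^*$. Let
$\Lambda\supset B$ be a bounded set such that $w$ is $\mathcal F(\Lambda)$-measurable. In a
monotone coupling $X_n\subset X$ of $\PP_{K_n}$ and $\PP_K$, the two configurations differ
on $\Lambda$ with probability at most $\tr\chi_\Lambda(K-K_n)\chi_\Lambda$, which tends to
zero. Both $w(X_n)$ and $w(X)$ are bounded by the integrable variable
$w(\emptyset)e^{L\#(X\cap\Lambda)}$. The same applies to $K_n'$ and $K'$. Hence all the
expectations in \eqref{two} converge, and the inequalities pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
We begin with compactness. The reduced Palm measure of $\PP_K$ at $x_1,\dots,x_k$ is
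determinantal, and its kernel is the projection onto a subspace of codimension $k$ in $H$;
see \cite[Section 2.4]{BQS}. By the first inequality in \eqref{two} and Hadamard's
inequality, the $k$-th correlation function of $\PP_K^{w_n}$ is at most
\[
 e^{2Lk}\prod_{j=1}^kK(x_j,x_j).
\]
This also bounds the Janossy densities on every bounded set $D$. The bound is integrable
over $D^k$, and its integrals divided by $k!$ are summable in $k$. The Dunford--Pettis
theorem and a diagonal argument give a locally convergent subsequence.

Let $\Q$ be a local limit. It is absolutely continuous with respect to $\PP_K$ on each
$\mathcal F(D)$ with $D$ bounded. In particular, the description of $K^{[X,C]}$ above is
valid $\Q$-almost surely.

For bounded sets $B\subset D$ and $\epsilon>0$, define
\[
 \mathcal A(B,D,\epsilon)=\big\{X:\ X\cap B=\emptyset,\
 \|\chi_BK^{[X,D\setminus B]}\chi_B\|>1-\epsilon\big\}\in\mathcal F(D).
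\]
Under $\PP_K^{w_n}$, the conditional law given $X\cap(D\setminus B)$ is
$\PP_{K^{[X,D\setminus B]}}$ multiplied by an $L$-weight and normalized. If the norm in the
definition exceeds $1-\epsilon$, then the range of $K^{[X,D\setminus B]}$ contains a unit
vector $g$ with $\|\chi_{E\setminus B}g\|^2<\epsilon$. Lemma \ref{void} therefore gives
$\PP_K^{w_n}(\mathcal A(B,D,\epsilon))\le e^{2L}\epsilon$. By local convergence,
\begin{equation}\label{last}
 \Q(\mathcal A(B,D,\epsilon))\le e^{2L}\epsilon .
\end{equation}

Fix bounded balls $D_k\uparrow E$ and a countable base of bounded open sets. Suppose that a
non-zero $h\in H$ vanishes on $X$. Since $X$ is closed, some set $B$ of the base satisfies
$X\cap B=\emptyset$ and $\chi_Bh\ne0$. For large $k$ the function
$\chi_{B\cup(E\setminus D_k)}h$ lies in the range of $K^{[X,D_k\setminus B]}$, and it tends
to $\chi_Bh$ as $k\to\infty$. Hence $X\in\liminf_k\mathcal A(B,D_k,\epsilon)$ for every
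$\epsilon>0$.

By \eqref{last} and Fatou's lemma, the set of such $X$ is $\Q$-null for each $B$. There are
countably many $B$, and the theorem follows.
\end{proof}

The obstacle to a continuous version of Theorem \ref{main} is that a complex ball of
operators contains kernels that are not locally trace class. We expect the conclusion to
hold nevertheless.

\begin{conjecture}
For the Bergman kernel and sufficiently small $|\beta|$, the measures defined by the
weights \eqref{area} converge locally, and the limit has trivial tail.
\end{conjecture}

\end{document}
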